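# Γ-convergence and homogenization of min-max widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the work of Guaraco, Gaspar–Guaraco and Dey, the Allen–Cahn widths of a closed manifold converge to its Almgren–Pitts widths. We show that Γ-convergence alone forces such a conclusion. If uniformly elliptic perimeters or phase transition energies, with possibly discontinuous coefficients, Γ-converge to a perimeter, then all their widths converge. The proof gives an error term which is linear in the number of parameters. As a consequence we homogenize the volume spectrum of periodic and random metrics. For a metric oscillating at scale $\delta$ in dimension $n+1$, the $p$-width is asymptotic to that of the homogenized perimeter throughout the optimal range $p=o(\delta^{-(n+1)})$. For $p$ of order $\delta^{-(n+1)}$ it obeys a deterministic Weyl-type law.

## 1. Introduction

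The min-max theory of Almgren [Al] and Pitts [Pi] produces minimal hypersurfaces in a closed Riemannian manifold $(M^{n+1},g)$ from topologically non-trivial families of cycles. Its min-max values include the volume spectrum $\{\omega_p\}$, introduced by Gromov [Gr]. This sequence grows like $p^{1/(n+1)}$ [Gr, Gut] and satisfies the Weyl law of Liokumovich, Marques and Neves [LMN]. It underlies the existence theorems of Marques–Neves [MN], Irie–Marques–Neves [IMN], Song [So] and Li [Li].

A second min-max theory uses the Allen–Cahn energy
$$E_\varepsilon(u)=\int_M\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon .$$
This energy Γ-converges to $2\sigma$ times the area, where $\sigma=\int_{-1}^1\sqrt{W/2}$ [Mo]. The two theories have the same limiting min-max values.

**Theorem 1.1** ([Gua, GG, Dey]). *On a closed Riemannian manifold of dimension at least three, the widths of $E_\varepsilon$ converge, as $\varepsilon\to0$, to $2\sigma$ times the corresponding Almgren–Pitts widths.*

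Guaraco and Gaspar–Guaraco proved the lower bound and Dey proved the upper bound. The theorem has been extended to the half-volume spectrum by Talipov [Ta1] and to the equivariant spectrum by Caju, Gaspar and Marx-Kuo [CGM]. Dey's upper bound composes a one-dimensional profile with the distance to a piecewise smooth hypersurface, and so uses the explicit form of the energy.

Γ-convergence in general controls minima, and min-max values have needed additional hypotheses. Jerrard and Sternberg [JS] assume that recovery sequences are given by continuous maps. Champion–De Pascale [CD] and Degiovanni–Marzocchi [DeM] treat convex functionals, for which recovery sequences can be interpolated linearly.

The homogenization of the area functional has no explicit continuous recovery map, and the class of sets is not convex. There the Γ-limit and the minimizers are well understood [AB, AML, CL, CDSZ]. To our knowledge, the behaviour of the widths was not known.

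In this article we prove that widths converge without any such additional hypothesis. The precise definitions are in Section 2. Throughout, $n\ge1$, and $M$ is a closed connected Riemannian $(n+1)$-manifold or a bounded Lipschitz domain in $\mathbb R^{n+1}$. An *admissible energy* is either an anisotropic perimeter (a *sharp* energy, of thickness $0$) or an Allen–Cahn type energy of thickness $\varepsilon>0$, with ellipticity constant $\Lambda$. Its width over a parameter space $X$ is denoted by $\mathbf L(\mathcal E,X)$.

**Theorem 1.2.** *Let $\mathcal E_j$ be admissible energies on $M$ with a common constant $\Lambda$ and thicknesses $\varepsilon_j\ge0$ tending to $0$. Suppose that they Γ-converge to a sharp admissible energy $\mathcal E$. Then for every $k$,*
$$\lim_{j\to\infty}\ \sup_{\dim X\le k}\big|\mathbf L(\mathcal E_j,X)-\mathbf L(\mathcal E,X)\big|=0 .$$
*In particular, $\omega_p(\mathcal E_j)\to\omega_p(\mathcal E)$ for every $p$.*

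Theorem 1.1 is a special case. Theorem 1.2 also applies to phase transitions in composite media such as those of [ABC], including the regime in which the medium oscillates at the scale of the transition layer.

The main step is a quantitative comparison of an energy with its Moreau–Yosida regularization
$$\mathcal E^\lambda(u)=\inf_w\big\{\mathcal E(w)+\lambda\|u-w\|_{L^1(M)}\big\}.$$

**Theorem 1.3.** *There is a constant $C=C(M,\Lambda)$ with the following property. Let $\mathcal E$ be an admissible energy of thickness $\varepsilon\ge0$, let $\lambda>0$ satisfy $\varepsilon\lambda\le1$, and let $\dim X\le k$, where $k\ge1$. Then every $L^1$-continuous odd family $\{u_x\}_{x\in X}$ satisfies*
$$\mathbf L(\mathcal E,X)\le\Big(1+C(\varepsilon\lambda)^{\frac n{n+1}}\Big)\sup_{x\in X}\mathcal E^\lambda(u_x)+Ck\lambda^{-n}.\tag{1.1}$$
*If $M$ is a Euclidean domain, $C$ depends only on $n$ and $\Lambda$.*

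For a sharp energy, taking $u_x\equiv0$ and optimizing $\lambda$ recovers the Gromov–Guth bound
$$\mathbf L(\mathcal E,X)\le Ck^{\frac1{n+1}}|M|^{\frac n{n+1}}.\tag{1.2}$$

The linear dependence on $k$ in (1.1) lets the number of parameters grow with the energies. Let $\phi$ be a stationary ergodic integrand on $\mathbb R^{n+1}$, for example the area integrand of a periodic metric or of a uniformly elliptic random metric. Put $\phi_\delta(x,\xi)=\phi(x/\delta,\xi)$, and let $\bar\phi$ be the homogenized norm.

**Theorem 1.4.** *There is a concave non-decreasing function $\Theta:(0,\infty)\to(0,\infty)$, depending only on the law of $\phi$, with the following property. Let $U\subset\mathbb R^{n+1}$ be a bounded Lipschitz domain. Almost surely, the following hold for all sequences $\delta_j\to0$ and $p_j\ge1$.*

*(i) If $p_j\delta_j^{n+1}\to0$, then*
$$\frac{\omega_{p_j}(U,\phi_{\delta_j})}{\omega_{p_j}(U,\bar\phi)}\longrightarrow1 .$$

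*(ii) If $p_j\delta_j^{n+1}\to\rho|U|$ with $0<\rho<\infty$, then*
$$\delta_j\,\omega_{p_j}(U,\phi_{\delta_j})\longrightarrow|U|\,\Theta(\rho).$$

The range in (i) cannot be enlarged (Remark 5.2). We also obtain the following statement about closed manifolds.

**Corollary 1.5.** *Let $g$ be a smooth metric on $\mathbb T=\mathbb R^{n+1}/\mathbb Z^{n+1}$, and let $\bar\phi$ be the homogenized norm of its area integrand. Equip $M_m=\mathbb R^{n+1}/m\mathbb Z^{n+1}$ with the lifted metric. Then for every $p$,*
$$\lim_{m\to\infty}m^{-n}\omega_p(M_m,g)=\omega_p(\mathbb T,\bar\phi).$$

For $n\ge2$, each $\omega_p(M_m,g)$ is the area, with multiplicities, of a closed minimal hypersurface with optimal regularity [IMN, Li]. The corollary determines these areas to leading order. Our results concern min-max values, and we do not claim that the critical points converge.

The proof of Theorem 1.3 passes between configurations one small ball at a time, so that over a $k$-dimensional cell at most $k$ balls are in transition. We take this device from the interpolation in [Dey, Sections 3.4 and 3.6], which builds on [Al, Pi]. Cutting radii are chosen by De Giorgi's averaging method, and the balance of scales is that of Guth's construction [Gut].

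The new step is to work with families of *random* configurations. These can be interpolated linearly at no cost in expected energy. We then remove the randomness at a decreasing sequence of scales. After scale $r$ it survives only on a set of volume $O(kr^{n+1})$, and removing it at the next scale costs $O(kr^n)$.

## 2. Notations and Preliminaries

### 2.1 Notations

| Symbol | Meaning |
|---|---|
| $\lvert A\rvert$, $\mathcal H^n$ | volume of $A$, Hausdorff measure |
| $\partial^*E$, $\nu_E$ | reduced boundary of $E$ in $M$, its unit normal |
| $d$ | Riemannian distance, or Euclidean distance if $M$ is a domain |
| $B(y,r)$ | $\{z\in M:d(y,z)<r\}$ |
| $\mathcal U$ | $L^1(M;[-1,1])$ |
| $\Vert u\Vert_A$, $\Vert u\Vert$ | norms in $L^1(A)$ and $L^1(M)$ |

There are constants $\beta$ and $N$ such that the following hold for all $r>0$.

- Every ball satisfies $|B(y,r)|\le\beta r^{n+1}$.
- $M$ is covered by $N$ finite collections of balls of radius $r$, in each of which the concentric balls of radius $3r$ are disjoint.

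For the second property, colour a maximal $r$-separated set so that points at distance less than $6r$ get different colours. For Euclidean domains, $\beta$ and $N$ depend only on $n$. The constants in Section 3 depend only on $n,\beta,N,\Lambda$.

### 2.2 Admissible energies

Fix $\Lambda\ge1$. An *integrand* is a Borel function $\phi$ on $TM$ satisfying
$$\phi(y,t\xi)=|t|\phi(y,\xi),\qquad\Lambda^{-1}|\xi|\le\phi(y,\xi)\le\Lambda|\xi| .$$
An *admissible energy* is a functional $\mathcal E=\mathcal E(\cdot\,;M)$ on $\mathcal U$ of one of the following two types.

**Sharp energies** (thickness $\varepsilon=0$). If $u=2\chi_E-1$ for a Caccioppoli set $E$, then
$$\mathcal E(u;A)=\int_{A\cap\partial^*E}\phi(y,\nu_E)\,d\mathcal H^n .$$
For other $u$ we set $\mathcal E(u)=\infty$. We require $\mathcal E$ to be lower semicontinuous on $\mathcal U$. By Reshetnyak's theorem [AFP], this holds when $\phi$ is continuous and convex in $\xi$.

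**Diffuse energies** (thickness $\varepsilon>0$). If $u\in\mathcal U\cap H^1(M)$, then
$$\mathcal E(u;A)=\int_A\frac\varepsilon2\phi(y,\nabla u)^2+\frac{W(y,u)}\varepsilon .$$
For other $u$ we set $\mathcal E(u)=\infty$. Here $\phi$ is convex in $\xi$. The Borel function $W$ is even and $\Lambda$-Lipschitz in $u\in[-1,1]$, and
$$\Lambda^{-1}(1-u^2)^2\le W(y,u)\le\Lambda(1-u^2)^2 .$$

In both cases $\mathcal E^\lambda$ is even and $\lambda$-Lipschitz on $\mathcal U$, and $0\le\mathcal E^\lambda\le\min\{\mathcal E,2\lambda|M|\}$. For two admissible energies we put
$$d_\lambda(\mathcal E,\mathcal E')=\sup_{u\in\mathcal U}\big|\mathcal E^\lambda(u)-(\mathcal E')^\lambda(u)\big| .$$

### 2.3 Widths

A *parameter space* is a finite simplicial complex $X$ with a free simplicial involution $T$. An *odd family* is a continuous map $x\mapsto u_x$ from $X$ to $\mathcal U$ with $u_{Tx}=-u_x$. We define
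$$\mathbf L(\mathcal E,X)=\inf_{\{u_x\}}\ \sup_{x\in X}\mathcal E(u_x).$$
The infimum is over odd families, which for diffuse energies must also be continuous in $H^1$.

Let $\alpha_X\in H^1(X/T;\mathbb Z_2)$ be the class of the double cover. For $p\ge1$ set
$$\omega_p(\mathcal E)=\inf\{\mathbf L(\mathcal E,X):\alpha_X^p\ne0\},$$
and put $\omega_0=0$. Passing to the $p$-skeleton shows that one may require $\dim X=p$. For the sharp energy with integrand $\phi$ we write $\omega_p(M,\phi)$.

For the area functional of a closed manifold, odd families of sets are the lifts of flat-continuous sweepouts, so $\omega_p$ is the volume spectrum. The condition of no concentration of mass in [MN] does not change its value; see [Zh, Section 5] and [Ta2, Remark 1.5].

For $E_\varepsilon$, truncation to $[-1,1]$ does not increase the energy, and a family with energy below $E_\varepsilon(0)$ avoids $0$. So for fixed $X$ and small $\varepsilon$ we recover the widths of [GG, Dey].

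### 2.4 Γ-convergence and homogenization

The energies $\mathcal E_j$ *Γ-converge* to $\mathcal E$ if two conditions hold. First, $\liminf\mathcal E_j(u_j)\ge\mathcal E(u)$ whenever $u_j\to u$ in $L^1$. Second, every $u$ is the limit of a *recovery sequence* $u_j$ with $\mathcal E_j(u_j)\to\mathcal E(u)$.

Consider the continuous integrands on $\mathbb R^{n+1}$ which are convex in $\xi$, with the topology of locally uniform convergence. A *stationary ergodic integrand* is a random element $\phi$ of this space whose law is invariant and ergodic under the shifts $\tau_z\phi=\phi(\cdot+z,\cdot)$, $z\in\mathbb Z^{n+1}$. A single periodic integrand is an example. The area integrand of a metric $g$ is $\sqrt{\det g}\,(g^{ab}\xi_a\xi_b)^{1/2}$.

**Theorem 2.1** ([AML]; see also [CDSZ]). *There is a deterministic norm $\bar\phi$ such that, for each bounded Lipschitz domain $U$, almost surely the functionals $\int_U\phi_\delta(y,\nabla u)$ on $W^{1,1}(U)$ Γ-converge in $L^1(U)$, as $\delta\to0$, to $\int_U\bar\phi(Du)$ on $BV(U)$.*

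The norm $\bar\phi$ satisfies the same bounds as $\phi$. Theorem 2.1 implies that the corresponding sharp energies also Γ-converge. The lower bound holds because the relaxation of $\int_U\phi_\delta(y,\nabla u)$, evaluated at $\chi_E$, is the $\phi_\delta$-perimeter of $E$.

For the upper bound, let $u_\delta\to\chi_E$ be a recovery sequence and let $0<\eta<1/2$. By the coarea formula, some set $\{u_\delta>t\}$ with $\eta<t<1-\eta$ has $\phi_\delta$-perimeter at most $(1-2\eta)^{-1}\int_U\phi_\delta(y,\nabla u_\delta)$. These sets converge to $E$, and we let $\eta\to0$ slowly.

We also need the superadditive ergodic theorem.

**Theorem 2.2** ([AK]; see [DM, LM] for this form). *Let $G(\phi,Q)$ be defined for open coordinate boxes $Q$ and be measurable in $\phi$. Assume that it is monotone under inclusion, superadditive under partitions into boxes, and satisfies*
$$0\le G(\phi,Q)\le C|Q|,\qquad G(\tau_z\phi,Q)=G(\phi,Q+z).$$
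*Then there is a constant $\bar G$ such that, almost surely, $G(\phi,LQ)/|LQ|\to\bar G$ as $L\to\infty$ for every cube $Q$.*

Widths and the distances $d_\lambda$ depend continuously on the integrand. Hence the random variables used below are measurable.

## 3. Proof of the width inequality

In this section we prove Theorem 1.3. Fix $\mathcal E$, $\varepsilon$, $X$ and $k$ as in its statement.

### 3.1 Mixed families

Let $\mathcal F\subset\mathcal U$ be a finite set of functions of finite energy, with $\mathcal F=-\mathcal F$. For a probability measure $\mu$ on $\mathcal F$ define
$$\bar\mu=\sum_u\mu(u)u,\qquad e(\mu;A)=\sum_u\mu(u)\mathcal E(u;A),\qquad D(\mu;A)=\sum_{u,w}\mu(u)\mu(w)\|u-w\|_A .$$
We omit $A$ when $A=M$. The quantity $D$ measures how far $\mu$ is from a point mass. By the triangle inequality,
$$\sum_u\mu(u)\|u-\bar\mu\|\le D(\mu).\tag{3.1}$$

A *mixed family* consists of such a set $\mathcal F$ and a continuous map $x\mapsto\mu_x$ from $X$ to the probability measures on $\mathcal F$, satisfying $\mu_{Tx}(u)=\mu_x(-u)$. Its mean $x\mapsto\bar\mu_x$ is an odd family. If $\varepsilon>0$, the mean is continuous in $H^1$.

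### 3.2 Removing the randomness in one ball

Fix $y\in M$ and write $\varrho=d(y,\cdot)$. For $s>0$ let
$$\zeta_s=\begin{cases}\chi_{\{\varrho<s\}}&\text{if }\varepsilon=0,\\[2pt] \min\{1,(s+\varepsilon-\varrho)_+/\varepsilon\}&\text{if }\varepsilon>0,\end{cases}\qquad\quad[w,u]_s=\zeta_sw+(1-\zeta_s)u .$$
Thus $[w,u]_s$ is $u$ with its values near $y$ replaced by those of $w$.

**Lemma 3.1.** *Let $r>0$ satisfy $r\ge\varepsilon$, put $B=B(y,3r)$, and let $\mu$ be a probability measure on $\mathcal F$. There are $w\in\mathcal F$ and $s\in(r,2r)$ such that $[w,u]_s$ has finite energy for every $u\in\mathcal F$, and*
$$\sum_u\mu(u)\Big(\mathcal E([w,u]_s)-\mathcal E(u)+\frac1r\big\|[w,u]_s-u\big\|\Big)\le\frac{C_0}r\big(D(\mu;B)+\varepsilon\,e(\mu;B)\big).\tag{3.2}$$

*Proof.* We claim that for all $u,w\in\mathcal F$ and almost every $s\in(r,2r)$,
$$\mathcal E([w,u]_s)-\mathcal E(u)\le\mathcal E(w;\{\varrho<s\})-\mathcal E(u;\{\varrho<s\})+R_s(u,w),\tag{3.3}$$
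where $R_s\ge0$ satisfies
$$\int_r^{2r}R_s(u,w)\,ds\le C\big(\|u-w\|_B+\varepsilon\mathcal E(u;B)+\varepsilon\mathcal E(w;B)\big).\tag{3.4}$$

Suppose first that $\varepsilon=0$. By slicing [Si, §28], for almost every $s$ the function $[w,u]_s$ is in $BV$, and its jump set within $\{\varrho=s\}$ has measure at most $\int_{\{\varrho=s\}}|u-w|\,d\mathcal H^n$. We take $R_s$ to be $\Lambda$ times this integral. Then (3.3) holds, and (3.4) follows from the coarea formula.

If $\varepsilon>0$, let $S_s=\{s<\varrho<s+\varepsilon\}$ and $R_s=\mathcal E([w,u]_s;S_s)$. Then (3.3) is immediate. We have
$$|\nabla[w,u]_s|\le|\nabla u|+|\nabla w|+\frac{|u-w|}\varepsilon,\qquad W(\cdot,[w,u]_s)\le W(\cdot,u)+\Lambda|u-w| .$$
Since $|u-w|\le2$, it follows that
$$R_s\le C\big(\mathcal E(u;S_s)+\mathcal E(w;S_s)+\varepsilon^{-1}\|u-w\|_{S_s}\big).$$
The shells $S_s$ lie in $B$, and each point belongs to $S_s$ for a set of $s$ of measure at most $\varepsilon$. This gives (3.4).

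Now average (3.3), with $u$ and $w$ independent of law $\mu$ and with $s$ uniform in $(r,2r)$. The first two terms on the right cancel. Also $\|[w,u]_s-u\|\le\|u-w\|_B$. Hence the left side of (3.2), averaged over $(w,s)$, is at most the right side. Since $\mathcal F$ is finite, some pair $(w,s)$ satisfies (3.2) with $s$ outside all the exceptional null sets. ∎

### 3.3 Making the choices depend on the parameter

The pair $(w,s)$ in Lemma 3.1 need not vary continuously with $\mu$. The next lemma lets us pass between different choices in only $k$ balls at a time. It is a form of the Alexander–Whitney approximation of the diagonal.

**Lemma 3.2.** *Suppose that $X$ has been barycentrically subdivided, and let $m\ge1$. There are continuous functions $\theta^i_v:X\to[0,1]$, indexed by $1\le i\le m$ and the vertices $v$, with the following properties.*

1. *$\sum_v\theta^i_v=1$, and $\theta^i_v$ vanishes outside the star of $v$.*
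2. *$\theta^i_{Tv}(Tx)=\theta^i_v(x)$.*
3. *For each $x$, the probability vector $(\theta^i_v(x))_v$ is a point mass for all but at most $k$ indices $i$.*

*Proof.* Order the vertices $v_0,\dots,v_l$ of each simplex by the dimensions of the simplices whose barycentres they are. This order is compatible with faces and with $T$.

Let $x$ have barycentric coordinates $b_0,\dots,b_l$. Divide $[0,1]$ into consecutive intervals $J_0,\dots,J_l$ of these lengths, and set
$$\theta^i_{v_a}(x)=m\cdot\operatorname{length}\Big(J_a\cap\Big[\frac{i-1}m,\frac im\Big]\Big).$$
These functions agree on common faces and satisfy the first two properties. The $i$-th vector is a point mass unless one of the $l\le k$ division points lies in $(\frac{i-1}m,\frac im)$. ∎

**Proposition 3.3.** *Let $r>0$ satisfy $r\ge\varepsilon$, and let the balls $B_i=B(y_i,3r)$, $1\le i\le m$, be disjoint. For every mixed family $\mu$ there is a mixed family $\mu'$ such that, for all $x\in X$ and all measurable $A\subset M$,*
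$$e(\mu'_x)+\frac1r\|\bar\mu'_x-\bar\mu_x\|\le\Big(1+\frac{C_0\varepsilon}r\Big)e(\mu_x)+\frac{C_0}rD(\mu_x)+r^n,\tag{3.5}$$
$$D\Big(\mu'_x;A\cup\bigcup_iB(y_i,r)\Big)\le D(\mu_x;A)+2k\beta(3r)^{n+1}.\tag{3.6}$$

*Proof.* **Step 1.** For each $x_0\in X$, apply Lemma 3.1 to $\mu_{x_0}$ in each of the $m$ balls. With the resulting pairs $(w,s)$ fixed, both sides of (3.2) are continuous in $\mu$. So these $m$ inequalities hold for $\mu_x$, with an added error $r^n/m$, for all $x$ near $x_0$.

Subdivide $X$ barycentrically until the star of each vertex lies in one of these neighbourhoods. For one vertex $v$ in each $T$-orbit, choose pairs $(w_{v,i},s_{v,i})$ which are valid on its star. Put
$$w_{Tv,i}=-w_{v,i},\qquad s_{Tv,i}=s_{v,i}.$$
By symmetry, these pairs are valid on the star of $Tv$.

**Step 2.** Given $x$, choose $u$ with law $\mu_x$. Independently, choose vertices $v_1,\dots,v_m$ with the laws $\theta^1(x),\dots,\theta^m(x)$ of Lemma 3.2. Let
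$$u^{(i)}=[w_{v_i,i},u]_{s_{v_i,i}},$$
where the gluing is centred at $y_i$. Define $u'$ to be $u^{(i)}$ on $B_i$ and $u$ outside the balls. Let $\mu'_x$ be the law of $u'$.

As $x$ varies, only finitely many functions $u'$ occur. Their probabilities are continuous in $x$, and replacing $x$ by $Tx$ changes the law of $u'$ to that of $-u'$.

Each difference $u^{(i)}-u$ is supported in a smaller concentric ball inside $B_i$. Hence $u'$ has finite energy and
$$\mathcal E(u')-\mathcal E(u)=\sum_i\big(\mathcal E(u^{(i)})-\mathcal E(u)\big),\qquad\|u'-u\|=\sum_i\|u^{(i)}-u\| .$$
In particular, $\mu'$ is a mixed family. The point $x$ lies in the star of every vertex $v_i$ which can occur, and $u$ is independent of the $v_i$. Taking expectations and using Step 1 gives (3.5).

**Step 3.** Let $(u,u')$ and $(\tilde u,\tilde u')$ be independent samples of the construction at the same $x$. Outside the balls, $u'-\tilde u'=u-\tilde u$.

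If $\theta^i(x)$ is a point mass, both samples use the same pair $(w,s)$ in $B_i$. There we have
$$|u'-\tilde u'|=(1-\zeta_s)|u-\tilde u| .$$
This is at most $|u-\tilde u|$, and it vanishes on $B(y_i,r)$. There are at most $k$ other balls, and on them we use $|u'-\tilde u'|\le2$. Integrating and taking expectations gives (3.6). ∎

**Proposition 3.4.** *There is a constant $C_1\ge1$ with the following property. If $r>0$ satisfies $r\ge\varepsilon$ and $\mu$ is a mixed family, then there is a mixed family $\mu^+$ such that, for all $x$,*
$$e(\mu^+_x)+\frac1r\|\bar\mu^+_x-\bar\mu_x\|\le\Big(1+\frac{C_1\varepsilon}r\Big)\Big(e(\mu_x)+\frac{C_1}rD(\mu_x)+C_1kr^n\Big),\tag{3.7}$$
$$D(\mu^+_x)\le C_1kr^{n+1}.\tag{3.8}$$

*Proof.* Apply Proposition 3.3 successively to the $N$ collections of balls from Section 2.1. Write $\gamma=2\beta3^{n+1}$.

Use (3.6) with $A$ the union of the $r$-balls already treated, starting from $A=\emptyset$. Since all the $r$-balls together cover $M$, we get $D(\mu^+_x)\le N\gamma kr^{n+1}$. This is (3.8).

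Using (3.6) with $A=M$ shows that $D$ is at most $D(\mu_x)+N\gamma kr^{n+1}$ at every intermediate stage. Iterating (3.5) therefore bounds the left side of (3.7) by
$$\Big(1+\frac{C_0\varepsilon}r\Big)^N\Big(e(\mu_x)+\frac{NC_0}r\big(D(\mu_x)+N\gamma kr^{n+1}\big)+Nr^n\Big).$$
As $\varepsilon/r\le1$ and $k\ge1$, this proves (3.7). ∎

### 3.4 Iteration and proof of Theorem 1.3

Let $c=\sup_x\mathcal E^\lambda(u_x)$, and choose $\eta>0$ with $(1+\lambda)\eta\le\lambda^{-n}$. Subdivide $X$ so that $\|u_x-u_v\|\le\eta$ on the star of each vertex $v$. Choose functions $w_v$ with
$$\mathcal E(w_v)+\lambda\|w_v-u_v\|\le c+\eta,\qquad w_{Tv}=-w_v .$$

Let $b_v(x)$ be the barycentric coordinates of $x$. Define $\mu^0_x$ to be the law of $w_v$ when $v$ is chosen with probability $b_v(x)$. This is a mixed family. Comparing both samples with $u_x$ gives
$$D(\mu^0_x)\le2\sum_vb_v(x)\|w_v-u_v\|+2\eta .$$
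Therefore
$$e(\mu^0_x)+\frac\lambda2D(\mu^0_x)\le c+\lambda^{-n}.\tag{3.9}$$

Put $r_j=2^{1-j}C_1/\lambda$ for $j\ge0$, and note that $r_0\ge\varepsilon$. As long as $r_j\ge\varepsilon$, obtain $\mu^{j+1}$ from $\mu^j$ by applying Proposition 3.4 at scale $r_j$.

For $j=0$ we have $C_1/r_0=\lambda/2$, so (3.9) controls the right side of (3.7). For $j\ge1$, (3.8) gives $D(\mu^j_x)/r_j\le Ckr_j^n$. Since $n\ge1$, we have $\sum_jr_j^n\le C\lambda^{-n}$. Also $\sum_{i\le j}r_i^{-1}\le2r_j^{-1}$. Induction now yields
$$e(\mu^{j+1}_x)+\frac1{r_j}\|\bar\mu^{j+1}_x-\bar\mu^j_x\|\le\exp\Big(\frac{2C_1\varepsilon}{r_j}\Big)c',\qquad c':=c+Ck\lambda^{-n}.\tag{3.10}$$

**Case 1: $\varepsilon=0$.** The construction continues for all $j$, and (3.10) gives $\|\bar\mu^{j+1}_x-\bar\mu^j_x\|\le r_jc'$. So the means converge, uniformly in $x$, to an odd family $u^\infty_x$.

Fix $x$. By (3.1), (3.8) and (3.10), for $j\ge1$,
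$$\sum_w\mu^j_x(w)\Big(\mathcal E(w)+\frac1{r_j}\|w-\bar\mu^j_x\|\Big)\le c'+Ckr_j^n .$$
Choose $w_j$ for which the expression in parentheses is at most this average. Then $w_j\to u^\infty_x$ and $\limsup\mathcal E(w_j)\le c'$. Lower semicontinuity gives $\mathcal E(u^\infty_x)\le c'$, which proves (1.1).

**Case 2: $\varepsilon>0$.** Put $r_*=\lambda^{-1}(\varepsilon\lambda)^{1/(n+1)}$. Then
$$\varepsilon\le r_*\le r_0,\qquad\frac\varepsilon{r_*}=(\varepsilon\lambda)^{\frac n{n+1}},\qquad r_*^{n+1}=\varepsilon\lambda^{-n}.$$
Let $j$ be the last index with $r_j\ge r_*$, and write $\mu=\mu^{j+1}$. The mean $\bar\mu_x$ is odd and continuous in $H^1$.

The gradient term of $\mathcal E$ is convex and $W$ is $\Lambda$-Lipschitz. With (3.1), (3.8) and (3.10), this gives
$$\mathcal E(\bar\mu_x)\le e(\mu_x)+\frac\Lambda\varepsilon D(\mu_x)\le\exp\Big(2C_1(\varepsilon\lambda)^{\frac n{n+1}}\Big)c'+Ck\lambda^{-n}.$$
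Since $\varepsilon\lambda\le1$, inequality (1.1) follows. ∎

## 4. Proof of Theorem 1.2

Let $\mathcal E$ and $\mathcal E'$ be admissible, and let $\mathcal E$ have thickness $\varepsilon\le1/\lambda$. We have $\mathcal E^\lambda\le\mathcal E'+d_\lambda(\mathcal E,\mathcal E')$. Applying Theorem 1.3 to almost optimal families for $\mathcal E'$ gives
$$\mathbf L(\mathcal E,X)\le\Big(1+C(\varepsilon\lambda)^{\frac n{n+1}}\Big)\big(\mathbf L(\mathcal E',X)+d_\lambda(\mathcal E,\mathcal E')\big)+Ck\lambda^{-n}.\tag{4.1}$$
In particular, if both energies are sharp,
$$|\omega_p(\mathcal E)-\omega_p(\mathcal E')|\le d_\lambda(\mathcal E,\mathcal E')+Cp\lambda^{-n}.\tag{4.2}$$

**Lemma 4.1.** *Under the hypotheses of Theorem 1.2, $d_\lambda(\mathcal E_j,\mathcal E)\to0$ for each $\lambda>0$.*

*Proof.* Any sequence $w_j$ with $\sup_j\mathcal E_j(w_j)<\infty$ has a subsequence converging in $L^1$ to a function with values in $\{\pm1\}$. For sharp energies this is $BV$ compactness. For diffuse energies it follows, as in [Mo], from
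$$\int_M\big|\nabla(w-w^3/3)\big|\le C\mathcal E_j(w),\qquad\int_M(1-w^2)^2\le C\varepsilon_j\mathcal E_j(w).$$

Let $u_j\in\mathcal U$ be arbitrary. It suffices to show that $\mathcal E_j^\lambda(u_j)-\mathcal E^\lambda(u_j)\to0$. Passing to a subsequence, we may assume that $u_j\to u$ weakly-$*$ in $L^\infty$.

If $|w|=1$ almost everywhere, then $|u_j-w|=1-u_jw$. So for any sequence $w_j\to w$ in $L^1$,
$$\|u_j-w_j\|\longrightarrow\int_M(1-uw).$$
Apply the compactness statement and the lower Γ-inequality to almost minimizers for $\mathcal E_j^\lambda(u_j)$. Use recovery sequences for the opposite inequality. We obtain
$$\mathcal E_j^\lambda(u_j)\longrightarrow\inf_{|w|=1}\Big\{\mathcal E(w)+\lambda\int_M(1-uw)\Big\}.$$
The constant sequence $\mathcal E$ also Γ-converges to $\mathcal E$, by lower semicontinuity. Hence $\mathcal E^\lambda(u_j)$ has the same limit. ∎

*Proof of Theorem 1.2.* We may assume $k\ge1$. By (1.2), $\mathbf L(\mathcal E,X)$ is bounded uniformly over $\dim X\le k$. Fix $\lambda$ and apply (4.1) to $\mathcal E_j$ and $\mathcal E$ in both orders. Lemma 4.1 gives
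$$\limsup_{j\to\infty}\ \sup_{\dim X\le k}|\mathbf L(\mathcal E_j,X)-\mathbf L(\mathcal E,X)|\le Ck\lambda^{-n}.$$
Let $\lambda\to\infty$. Taking the infimum over $p$-dimensional $X$ with $\alpha_X^p\ne0$ gives the convergence of $\omega_p$. ∎

*Proof of Corollary 1.5.* Let $\phi$ be the periodic area integrand of $g$. By scaling, $m^{-n}\omega_p(M_m,g)=\omega_p(\mathbb T,\phi_{1/m})$. In view of Theorem 1.2, we only need to transfer the Γ-convergence of Section 2.4 to $\mathbb T$.

Let $E\subset\mathbb T$ have finite perimeter, and lift it to $\mathbb R^{n+1}$. Choose an open unit cube $Q$ with $\mathcal H^n(\partial^*E\cap\partial Q)=0$. The lower Γ-inequality on $Q$ gives the one on $\mathbb T$. By $BV$ compactness, only such $E$ need to be considered.

For the upper inequality, take a cube $U\supset\overline Q$ and a recovery sequence $u_m\to\chi_E$ on $U$ from Theorem 2.1. Choose $\psi\in C_c^\infty(U;[0,1])$ whose integer translates sum to $1$. The functions
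$$v_m=\sum_{z\in\mathbb Z^{n+1}}(\psi u_m)(\cdot+z)$$
are periodic and converge to $\chi_E$. Their gradients are $\sum_z(\psi\nabla u_m)(\cdot+z)+o_{L^1}(1)$. By convexity, the upper limit of $\int_{\mathbb T}\phi_{1/m}(y,\nabla v_m)$ is at most the $\bar\phi$-perimeter of $E$ in $U$. Shrink $U$ to $Q$ and pass to level sets as in Section 2.4. ∎

## 5. Proof of Theorem 1.4

All energies in this section are sharp, with continuous convex integrands on $\mathbb R^{n+1}$. We write $\mathcal E^\lambda(u;U)$ for the regularization computed on a domain $U$.

### 5.1 Superadditivity

The following Lusternik–Schnirelmann inequality is due to Gromov and to Liokumovich, Marques and Neves [Gr, LMN]. We include a proof for our class of families.

**Lemma 5.1.** *If $U_1,\dots,U_m$ are disjoint Lipschitz subdomains of $U$, then*
$$\omega_{p_1+\dots+p_m}(U,\phi)\ge\sum_i\omega_{p_i}(U_i,\phi).$$

*Proof.* We may assume that every $p_i\ge1$. Put $p=\sum p_i$. Let $\{u_x\}$ be an odd family on $U$, with $\dim X=p$ and $\alpha_X^p\ne0$. Fix numbers $c_i<\omega_{p_i}(U_i,\phi)$. Choose $\lambda$ large and $\eta$ small so that
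$$c_i+\eta+Cp\lambda^{-n}<\omega_{p_i}(U_i,\phi)\quad\text{for all }i .$$

Subdivide $X$ so that each continuous function $f_i(x)=\mathcal E^\lambda(u_x;U_i)$ oscillates by at most $\eta$ on every simplex. Let $X_i$ be the union of the closed simplices which meet $\{f_i\le c_i\}$. This is a $T$-invariant subcomplex on which $f_i\le c_i+\eta$.

By Theorem 1.3 applied on $U_i$, the class $\alpha_X^{p_i}$ vanishes on $X_i/T$. If the $X_i$ covered $X$, the cup product $\alpha_X^p$ would vanish. So some $x$ has $f_i(x)>c_i$ for every $i$, and then $\mathcal E(u_x;U)\ge\sum c_i$. ∎

When $\alpha_X\ne0$, some path in $X$ joins a point to its image under $T$. Hence every odd family of subsets of a cube contains a set of half volume. Apply the relative isoperimetric inequality and Lemma 5.1 to $\lfloor p^{1/(n+1)}\rfloor^{n+1}$ equal subcubes. Together with (1.2), this shows that for any cube $Q\subset U$,
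$$c\,p^{\frac1{n+1}}|Q|^{\frac n{n+1}}\le\omega_p(U,\phi)\le C\,p^{\frac1{n+1}}|U|^{\frac n{n+1}},\tag{5.1}$$
where $c,C>0$ depend only on $n$ and $\Lambda$.

### 5.2 The range $p=o(\delta^{-(n+1)})$

*Proof of Theorem 1.4 (i).* After passing to a subsequence, $p_j$ is constant or tends to infinity. The first case follows from Theorems 1.2 and 2.1. We treat the second case and drop the index $j$.

Fix an integer $A\ge1$. For an integer $R\ge1$, let $\eta_R(\phi)$ be the distance $d_{A^2}$ between the energies of $\phi_{1/R}$ and $\bar\phi$ on $(0,1)^{n+1}$. Then $0\le\eta_R\le2A^2$, and $\eta_R\to0$ almost surely by Lemma 4.1. Set $\eta_S^*=\sup_{R\ge S}\eta_R$. By dominated convergence, $\mathbb E\eta_S^*\to0$ as $S\to\infty$.

Suppose that $U\subset[-b,b]^{n+1}$. By the multiparameter ergodic theorem, almost surely for all integers $A,S\ge1$,
$$\lim_{\delta\to0}\ \delta^{n+1}\!\!\sum_{z\in\mathbb Z^{n+1},\ |z|_\infty\le b/\delta}\!\!\eta_S^*(\tau_z\phi)=(2b)^{n+1}\,\mathbb E\eta_S^*.\tag{5.2}$$
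We work on this event. Define
$$R=\big\lceil Ap^{-\frac1{n+1}}\delta^{-1}\big\rceil,\qquad r=\delta R,\qquad\lambda=A^2/r .$$
Then $R\to\infty$, while $r\sim Ap^{-1/(n+1)}\to0$ and $\lambda\sim Ap^{1/(n+1)}$.

Consider the cubes $Q_z=\delta(z+(0,R)^{n+1})$, $z\in\mathbb Z^{n+1}$, which are contained in $U$. Sort them into $R^{n+1}$ grids according to $z$ modulo $R$. Let $\mathcal Q$ be the grid with the smallest value of $\sum\eta_R(\tau_z\phi)$. This sum is at most its average over the grids. Applying (5.2) and then letting $S\to\infty$ gives
$$r^{n+1}\sum_{Q_z\in\mathcal Q}\eta_R(\tau_z\phi)\longrightarrow0 .\tag{5.3}$$

Let $U'$ be the part of $U$ not covered by $\mathcal Q$. Up to a null set it lies within distance $\sqrt{n+1}\,r$ of $\partial U$, so $|U'|\to0$. For either of the integrands $\phi_\delta$ and $\bar\phi$, and for every $u$,
$$0\le\mathcal E^\lambda(u;U)-\sum_{Q\in\mathcal Q}\mathcal E^\lambda(u;Q)\le\frac{2(n+1)\Lambda|U|}r+2\lambda|U'| .\tag{5.4}$$
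The first inequality follows by restricting a competitor to the cubes. For the second, combine competitors on the cubes and use the value $-1$ on $U'$. All additional perimeter lies on the faces of the cubes.

By scaling, the distance $d_\lambda$ between the two energies on $Q_z$ equals $r^n\eta_R(\tau_z\phi)$. By (5.3) and (5.4), their distance on $U$ is therefore at most $r^{-1}\big(2(n+1)\Lambda|U|+o(1)\big)$. Inequality (4.2) now gives
$$\limsup\ p^{-\frac1{n+1}}\big|\omega_p(U,\phi_\delta)-\omega_p(U,\bar\phi)\big|\le\frac{2(n+1)\Lambda|U|}A+\frac C{A^n}.$$
Let $A\to\infty$ and use the lower bound in (5.1). ∎

### 5.3 The critical range

This part combines the superadditivity argument of [LMN] with a Legendre transform in the variable $p$.

*Proof of Theorem 1.4 (ii).* Put $L=1/\delta$, so that $\omega_p(U,\phi_\delta)=L^{-n}\omega_p(LU,\phi)$. We must show that
$$\frac{\omega_p(LU,\phi)}{|LU|}\to\Theta(\rho)\qquad\text{when}\qquad\frac p{|LU|}\to\rho .$$

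**Step 1.** For $\kappa>0$ and a bounded Lipschitz domain $V$, define
$$G_\kappa(V)=\max_{q\ge0}\big(\omega_q(V,\phi)-\kappa q\big).$$
By (5.1) the maximum exists, and $0\le G_\kappa(V)\le C\kappa^{-1/n}|V|$. By Lemma 5.1, $G_\kappa$ is monotone and superadditive in $V$. It is also convex and non-increasing in $\kappa$.

Apply Theorem 2.2 for rational $\kappa$, and extend by monotonicity and convexity. We obtain a deterministic convex function $G$ such that, almost surely,
$$G_\kappa(LQ)/|LQ|\longrightarrow G(\kappa)\quad\text{for all cubes }Q\text{ and all }\kappa>0.\tag{5.5}$$
The lower bound in (5.1) gives $G(\kappa)\ge c\kappa^{-1/n}$. Hence
$$\Theta(\rho)=\min_{\kappa>0}\big(G(\kappa)+\kappa\rho\big)$$
is attained. The function $\Theta$ is positive, concave and non-decreasing, and so it is continuous.

**Step 2.** Enclose $\overline U$ in a cube $Q$. Fill $Q\setminus\overline U$, up to arbitrarily small volume, by finitely many disjoint cubes. Superadditivity and (5.5) give $\limsup G_\kappa(LU)/|LU|\le G(\kappa)$. Since $\omega_p\le G_\kappa+\kappa p$ for every $\kappa$, we conclude that
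$$\limsup\frac{\omega_p(LU,\phi)}{|LU|}\le\Theta(\rho).$$

**Step 3.** Suppose that $G$ is differentiable at $\kappa$, and let $q_L$ attain $G_\kappa(LQ)$ for a cube $Q$. Then $-q_L$ is a subgradient of the convex function $t\mapsto G_t(LQ)$ at $\kappa$. By (5.5),
$$\frac{q_L}{|LQ|}\to-G'(\kappa),\qquad\frac{\omega_{q_L}(LQ,\phi)}{|LQ|}\to G(\kappa)-\kappa G'(\kappa).\tag{5.6}$$

Fix $0<\rho'<\rho$, and let $\kappa_0$ attain $\Theta(\rho')$. Choose points of differentiability $\kappa_1<\kappa_0<\kappa_2$ and put $\rho_i=-G'(\kappa_i)$. Then $\rho_2\le\rho'\le\rho_1$, so $\rho'=t\rho_1+(1-t)\rho_2$ for some $t\in[0,1]$.

Take finitely many disjoint cubes in $U$, in two groups, whose total volumes approximate $t|U|$ and $(1-t)|U|$ from below. Use the maximizers for $\kappa_1$ on the first group and those for $\kappa_2$ on the second. By (5.6), their sum is at most $(\rho'+o(1))|LU|$, which is eventually at most $p$. Lemma 5.1 and (5.6) give, as the approximation by cubes improves,
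$$\liminf\frac{\omega_p(LU,\phi)}{|LU|}\ge t\big(G(\kappa_1)+\kappa_1\rho_1\big)+(1-t)\big(G(\kappa_2)+\kappa_2\rho_2\big).$$
As $\kappa_1,\kappa_2\to\kappa_0$, the numbers $\rho_i$ stay bounded, and the right side tends to $G(\kappa_0)+\kappa_0\rho'=\Theta(\rho')$. Finally let $\rho'\uparrow\rho$. ∎

**Remark 5.2.** Part (i) can fail when $p$ is of order $\delta^{-(n+1)}$, even for a smooth periodic conformally flat metric. Let $\phi(y,\xi)=a(y)|\xi|$ with $1\le a\le\Lambda$. Take $a=1$ on the faces of the unit lattice cubes, and $a=\Lambda$ on the concentric cubes of side $1/2$.

Approximating half-spaces by unions of lattice cubes shows that $\bar\phi(\xi)\le\sqrt{n+1}\,|\xi|$. For $p\sim|U|\delta^{-(n+1)}$, this gives $\limsup\delta\,\omega_p(U,\bar\phi)\le C(n)|U|$. On the other hand, Lemma 5.1 with one parameter in each inner cube gives $\Theta(1)\ge c(n)\Lambda$. For large $\Lambda$, the ratio in (i) therefore stays away from $1$.

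**Remark 5.3.** For the constant integrand $\bar\phi$, part (ii) reduces to a Weyl law
$$\omega_p(U,\bar\phi)\sim a(\bar\phi)\,|U|^{\frac n{n+1}}p^{\frac1{n+1}};$$
compare [LMN] and the anisotropic Weyl law of De Rosa and Halavati [DH]. Combining (i) and (ii) along a diagonal sequence gives $\Theta(\rho)\sim a(\bar\phi)\rho^{1/(n+1)}$ as $\rho\to0$. Thus the homogenized norm determines the leading behaviour of $\Theta$ at zero.

## References

- [AML] Y. Abddaimi, G. Michaille, C. Licht, *Stochastic homogenization for an integral functional of a quasiconvex function with linear growth*, Asymptotic Anal. 15 (1997).
- [AK] M. A. Akcoglu, U. Krengel, *Ergodic theorems for superadditive processes*, J. Reine Angew. Math. 323 (1981).
- [Al] F. Almgren, *The homotopy groups of the integral cycle groups*, Topology 1 (1962).
- [AB] L. Ambrosio, A. Braides, *Functionals defined on partitions in sets of finite perimeter I, II*, J. Math. Pures Appl. 69 (1990).
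- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of bounded variation and free discontinuity problems*, Oxford, 2000.
- [ABC] N. Ansini, A. Braides, V. Chiadò Piat, *Gradient theory of phase transitions in composite media*, Proc. Roy. Soc. Edinburgh A 133 (2003).
- [CL] L. Caffarelli, R. de la Llave, *Planelike minimizers in periodic media*, Comm. Pure Appl. Math. 54 (2001).
- [CDSZ] F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, *A global method for deterministic and stochastic homogenisation in BV*, Ann. PDE 8 (2022).
- [CGM] R. Caju, P. Gaspar, J. Marx-Kuo, *Equivariant Allen–Cahn solutions and the existence of cohomogeneity 2 minimal surfaces*, arXiv:2607.21789.
- [CD] T. Champion, L. De Pascale, *Asymptotic behaviour of nonlinear eigenvalue problems involving p-Laplacian-type operators*, Proc. Roy. Soc. Edinburgh A 137 (2007).
- [DM] G. Dal Maso, L. Modica, *Nonlinear stochastic homogenization and ergodic theory*, J. Reine Angew. Math. 368 (1986).
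- [DeM] M. Degiovanni, M. Marzocchi, *Limit of minimax values under Γ-convergence*, Electron. J. Differential Equations (2014).
- [DH] A. De Rosa, A. Halavati, *The anisotropic Weyl law and Grassmannian equidistribution*, arXiv:2610.18599.
- [Dey] A. Dey, *A comparison of the Almgren–Pitts and the Allen–Cahn min-max theory*, Geom. Funct. Anal. 32 (2022).
- [GG] P. Gaspar, M. Guaraco, *The Allen–Cahn equation on closed manifolds*, Calc. Var. PDE 57 (2018).
- [Gr] M. Gromov, *Dimension, non-linear spectra and width*, Lecture Notes in Math. 1317 (1988).
- [Gua] M. Guaraco, *Min-max for phase transitions and the existence of embedded minimal hypersurfaces*, J. Differential Geom. 108 (2018).
- [Gut] L. Guth, *Minimax problems related to cup powers and Steenrod squares*, Geom. Funct. Anal. 18 (2009).
- [IMN] K. Irie, F. C. Marques, A. Neves, *Density of minimal hypersurfaces for generic metrics*, Ann. of Math. 187 (2018).
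- [JS] R. Jerrard, P. Sternberg, *Critical points via Γ-convergence: general theory and applications*, J. Eur. Math. Soc. 11 (2009).
- [Li] Y. Li, *Existence of infinitely many minimal hypersurfaces in higher-dimensional closed manifolds with generic metrics*, J. Differential Geom. 124 (2023).
- [LM] C. Licht, G. Michaille, *Global-local subadditive ergodic theorems and application to homogenization in elasticity*, Ann. Math. Blaise Pascal 9 (2002).
- [LMN] Y. Liokumovich, F. C. Marques, A. Neves, *Weyl law for the volume spectrum*, Ann. of Math. 187 (2018).
- [MN] F. C. Marques, A. Neves, *Existence of infinitely many minimal hypersurfaces in positive Ricci curvature*, Invent. Math. 209 (2017).
- [Mo] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Rational Mech. Anal. 98 (1987).
- [Pi] J. Pitts, *Existence and regularity of minimal surfaces on Riemannian manifolds*, Princeton, 1981.
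- [Si] L. Simon, *Lectures on geometric measure theory*, Australian National University, 1983.
- [So] A. Song, *Existence of infinitely many minimal hypersurfaces in closed manifolds*, Ann. of Math. 197 (2023).
- [Ta1] T. Talipov, *Equivalence of Almgren–Pitts and phase-transition half-volume spectra*, arXiv:2604.01091.
- [Ta2] T. Talipov, *On filtration formula and nodal sets in min-max theory*, arXiv:2609.37769.
- [Zh] X. Zhou, *Min-max hypersurface in manifold of positive Ricci curvature*, J. Differential Geom. 105 (2017).
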